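\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks

\begin{document}

\title{Thermal freezing and melting bounds for density-modulated phases in a dipolar Bose--Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Local-density calculations indicate that heating a dipolar Bose--Einstein condensate moves the onset of density modulation to larger scattering lengths and makes it gradual. We examine both effects analytically for a layer confined along the polarization axis, with no ansatz for the density. The lowest Bogoliubov bands of every stable periodic pattern are bounded in terms of one energy $\Lambda$, fixed by the atomic species and the scattering length. It follows, with no infrared cutoff or local-density treatment of the thermal excitations, that every such pattern has more entropy at low temperature than a uniform state whose chemical potential exceeds $3\hbar\omega_z+2\Lambda$. The first-order boundary of the crystal then moves to larger scattering lengths as $T^3$, while stripes gain on their neighbors at least as $T^{5/2}$. We also bound the elastic moduli at any temperature and for any local thermal correction. The dislocation-unbinding criterion then requires a triangular or honeycomb crystal to have an in-plane kinetic energy of at least $3\sqrt3\,\pi k_BT$ per cell. Crystalline order therefore cannot grow from zero contrast at finite temperature.
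\end{abstract}

\maketitle

\section{Introduction}

A short-range tendency to aggregate, opposed by a long-range repulsion, selects droplets, stripes, and networks in many materials \cite{Seul}. Gases of magnetic atoms realize this competition in a superfluid, where the contact interaction can be tuned against the dipole--dipole interaction. Roton softening, droplet arrays, and two-dimensional supersolids have all been observed \cite{Chomaz,Norcia}.

These states are stabilized by the Lee--Huang--Yang (LHY) correction \cite{Lima}. At zero temperature, a layer polarized along its normal supports triangular, stripe, and honeycomb phases. They are separated from one another and from the uniform superfluid by first-order lines that meet at a critical point \cite{Zhang,Ripley}, and related textures occur in finite traps \cite{Hertkorn}. Sound speeds and elastic constants have been computed numerically for particular states \cite{Poli,Rakic,Cook,Blakie}.

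Temperature can either create or remove the modulation. Experiments find modulated states that disappear on cooling \cite{Sohmen,Heating}, and path-integral simulations show both thermal freezing and thermal melting \cite{Bombin,Tube}. Most structural maps come from the temperature-dependent extended Gross--Pitaevskii equation (TeGPE), which treats thermal excitations in the local-density approximation (LDA) \cite{Aybar,Heating,He,Kusch}. With this equation, Yu, Li, and Xi found that heating shifts the onset of modulation in an oblate trap to larger scattering lengths and smooths the density contrast \cite{Yu}. He \emph{et al.} obtained a similar shift for the infinite layer \cite{He}. These results are numerical. They also require a cutoff or an extrapolation, because the homogeneous gas on which the LDA is based is unstable. Two questions thus remain: does the shift survive when the actual excitations of the pattern are used, and can a crystal of arbitrarily weak contrast exist at finite temperature?

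We answer both for the infinite layer, the first in the low-temperature limit. The main step is an exact expression for the energy cost of a displacement wave in an arbitrary periodic pattern. It gives upper bounds on the lowest Bogoliubov frequencies that do not depend on the density, the trap, or the modulation depth. These bounds fix the sign of the thermal shift under an explicit condition on the uniform state. The static form of the same calculation bounds the elastic moduli and gives a minimum contrast at every temperature.

Several of the underlying ideas are established. Goldstein predicted freezing on heating in $^4$He by comparing phonon entropies \cite{Goldstein}, and an analogous Pomeranchuk effect occurs in lattice bosons \cite{Hassan}. The soft mode of a smectic and its large entropy are also known \cite{Kirkpatrick,Hofmann}. Our trial states follow Feynman's method \cite{Feynman} and Born's affine estimate of elastic constants. We use the theory of dislocation-mediated melting \cite{KT,NH,Young}, which has been applied to strictly two-dimensional dipolar crystals \cite{Mitra}. To our knowledge, the inequalities below and their consequences for the structural map are new.

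Section~\ref{sec:form} defines the model. Section~\ref{sec:res} treats the structural boundaries, the density contrast, and the superfluid fraction, and Sec.~\ref{sec:con} discusses the scope of the results. The derivations are given in the appendices.

\section{Formalism}\label{sec:form}

Atoms of mass $m$ move freely in the $xy$ plane, are confined by $V=m\omega_z^2z^2/2$, and are polarized along $z$. This is the thermodynamic limit of the oblate trap of Ref.~\cite{Yu}. Angle brackets denote an integral over $z$ combined with an average over the plane. The mean areal density is $n=\langle\rho\rangle$, with $\rho=\psi^2$ and $\psi\ge0$. The TeGPE is the stationarity condition, at fixed $n$, for the free energy per area
\begin{equation}
\mathcal F=\Big\langle\frac{\hbar^2}{2m}|\nabla\psi|^2+V\rho+\frac12\rho\,(U*\rho)+f(\rho)\Big\rangle .
\label{eq:F}
\end{equation}
The interaction has the Fourier transform
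\begin{equation}
\tilde U(\bm k)=-\delta+3g_{dd}\frac{k_z^2}{k^2},\qquad \delta=g_{dd}-g>0,
\end{equation}
where $g=4\pi\hbar^2a_s/m$ and $g_{dd}=4\pi\hbar^2a_{dd}/m$. The fluctuation terms are
\begin{equation}
f'(\rho)=\gamma\rho^{3/2}+H_{\rm th}(\rho),\qquad
\gamma=\frac{32}{3}g\sqrt{\frac{a_s^3}{\pi}}\,Q_5 .
\end{equation}
Reference~\cite{Yu} takes $Q_5=1+3\varepsilon_{dd}^2/2$, with $\varepsilon_{dd}=a_{dd}/a_s$, and $H_{\rm th}\propto T^2/\sqrt\rho$. Our derivations hold for any $\gamma>0$.

By a \emph{pattern} we mean a periodic, nonuniform local minimum of $\mathcal F$ with respect to both the profile and the lattice. It is a \emph{stripe} state if it is constant along one direction, and a \emph{crystal} otherwise. The shortest nonzero reciprocal lattice vector has length $G_1$. Triangular and honeycomb crystals have sixfold symmetry and will be called \emph{hexagonal}. Their lattice constant is $\ell=4\pi/(\sqrt3\,G_1)$.

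Small oscillations about a solution with chemical potential $\mu$ are governed by
\begin{align}
L_-&=-\frac{\hbar^2}{2m}\nabla^2+V+U*\rho+f'(\rho)-\mu,\\
L_+\phi&=L_-\phi+2\psi\,U*(\psi\phi)+2\rho f''(\rho)\phi .
\end{align}
The squared Bogoliubov energies $\hbar^2\omega_j^2(\bm q)$ are the eigenvalues of $L_-L_+$ at Bloch wave vector $\bm q$. We call a state \emph{stable} if $L_+\ge0$ for all $\bm q\ne0$.

Temperature is included in one of two ways. In Sec.~\ref{sec:bound} we set $H_{\rm th}=0$ and add the free energy of the actual quasiparticles,
\begin{equation}
\Omega(T)=k_BT\sum_j\int_{\rm BZ}\frac{d^2q}{(2\pi)^2}
\ln\!\big(1-e^{-\hbar\omega_j(\bm q)/k_BT}\big).
\label{eq:Omega}
\end{equation}
This is the leading thermal correction at fixed total density, and it remains valid for a two-dimensional quasicondensate \cite{Mora}. It needs no cutoff, because a stable state has a real spectrum. In Secs.~\ref{sec:contrast} and \ref{sec:fs} we instead keep a general local $H_{\rm th}$.

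The relevant energy scale is
\begin{equation}
\Lambda_T=\sup_{\rho>0}\ \rho\,[\delta-f''(\rho)] .
\label{eq:LT}
\end{equation}
Thus $-\Lambda_T/m$ is the most negative squared sound speed that the homogeneous three-dimensional gas attains at any density. For $H_{\rm th}=0$ the supremum occurs at $\sqrt\rho=4\delta/9\gamma$ and equals
\begin{equation}
\Lambda=\frac{16\,\delta^3}{243\,\gamma^2}
=\frac{\pi^2(\varepsilon_{dd}-1)^3}{432\,Q_5^2}\,\frac{\hbar^2}{ma_s^2}.
\label{eq:L}
\end{equation}

\section{Analytical Results}\label{sec:res}

\subsection{Structural boundaries}\label{sec:bound}

We begin with the spectrum. Let $\omega_1\le\omega_2$ be the two lowest bands of any stable crystal, and let an overbar denote the average over the direction of $\bm q$. Appendix~\ref{app:bands} shows that, for $0<q\le G_1/2$,
\begin{equation}
\frac12\,\overline{\omega_1^2+\omega_2^2}\le\omega_\Lambda^2(q)\equiv
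\frac{\Lambda q^2}{m}\Big(1+\frac{G_1^2}{G_1^2-q^2}\Big).
\label{eq:band}
\end{equation}
No lattice symmetry is assumed. For a hexagonal crystal the two slowest sound speeds also obey
\begin{equation}
mc_1^2\le\Lambda-\frac{\hbar^2G_1^2}{4m},\qquad
mc_2^2\le3\Big(\Lambda-\frac{\hbar^2G_1^2}{4m}\Big).
\label{eq:speeds}
\end{equation}
In particular, no choice of density or confinement can raise $c_1$ above $\sqrt{\Lambda/m}$. Table~\ref{tab} compares Eq.~\eqref{eq:speeds} with published numerical values. The bounds exceed them by less than $50\%$.

\begin{table}[t]
\caption{Sound speeds in mm/s for $^{164}$Dy with $a_{dd}=130.8a_0$ and $a_s/a_{dd}=0.780$. The lattice constants and speeds are those of Ref.~\cite{Blakie}. The bounds follow from Eq.~\eqref{eq:speeds} with the LHY coefficient of that work, for which $Q_5=3.64$ and $\sqrt{\Lambda/m}=0.446$~mm/s.}
\label{tab}
\begin{ruledtabular}
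\begin{tabular}{lccccc}
 & $\ell$ ($\mu$m) & $c_1$ & Bound & $c_2$ & Bound\\
\hline
Triangular & 4.93 & 0.235 & 0.343 & 0.409 & 0.595\\
Honeycomb & 5.38 & 0.254 & 0.362 & 0.422 & 0.627\\
\end{tabular}
\end{ruledtabular}
\end{table}

Slow modes carry a large entropy. The logarithm in Eq.~\eqref{eq:Omega} is negative, and it is an increasing, concave function of $\omega_j^2$. We may therefore discard all modes except the two lowest bands in the disk $q\le G_1/2$, which lies in the first Brillouin zone. Jensen's inequality and Eq.~\eqref{eq:band} then give, for every crystal and every $T$,
\begin{equation}
\Omega_{\rm cr}\le\frac{k_BT}{\pi}\int_0^{G_1/2}\!q\,dq\,
\ln\!\big(1-e^{-\hbar\omega_\Lambda(q)/k_BT}\big).
\label{eq:Debye}
\end{equation}
A linear branch with speed $c$ contributes $-\zeta(3)(k_BT)^3/(2\pi\hbar^2c^2)$ to $\Omega$ as $T\to0$. Hence
\begin{equation}
\Omega_{\rm cr}\le-\frac{\zeta(3)(k_BT)^3}{2\pi\hbar^2}\,\frac{\kappa m}{\Lambda}\,[1+o(1)],
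\label{eq:lowT}
\end{equation}
where $\kappa=1$ in general. For hexagonal crystals, Eq.~\eqref{eq:speeds} improves this to $\kappa=1+1/3$.

A uniform state with a nonzero roton gap has a single gapless branch. Its speed $c_0$ and chemical potential $\mu_0$ satisfy (Appendix~\ref{app:uniform})
\begin{equation}
mc_0^2=n\frac{d\mu_0}{dn}\ge\frac{\mu_0-3\hbar\omega_z}{2}.
\label{eq:c0}
\end{equation}
Comparison with Eq.~\eqref{eq:lowT} gives our main result. \emph{If}
\begin{equation}
\mu_0>3\hbar\omega_z+2\Lambda/\kappa,
\label{eq:cond}
\end{equation}
\emph{then every stable crystal has a lower thermal free energy than the uniform state at sufficiently low temperature.}

To obtain the shift, consider a first-order boundary at fixed $n$, with the crystal on the side of smaller $a_s$. The zero-temperature energies cross with slope $J=\partial_{a_s}(\mathcal F_{\rm cr}-\mathcal F_0)>0$. Equating $\mathcal F+\Omega$ in the two phases gives $\Delta a_s=(\Omega_0-\Omega_{\rm cr})/J$ to leading order. For a crystal with three nonzero sound speeds \cite{Poli}, this becomes
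\begin{align}
\Delta a_s&=\frac{\zeta(3)(k_BT)^3}{2\pi\hbar^2J}
\Big(\sum_{j=1}^3\overline{c_j^{-2}}-c_0^{-2}\Big)\nonumber\\
&\ge\frac{\zeta(3)m(k_BT)^3}{2\pi\hbar^2J}
\Big(\frac{\kappa}{\Lambda}-\frac{2}{\mu_0-3\hbar\omega_z}\Big)>0 .
\label{eq:shift}
\end{align}
The boundary thus moves toward larger scattering lengths, for triangular and honeycomb crystals alike. The direction found in Refs.~\cite{Yu,He} does not depend on the LDA or its cutoff. The low-temperature law, however, is $T^3$, whereas the fitted term of Ref.~\cite{Yu} is proportional to $T^2$.

Condition~\eqref{eq:cond} is mild. For the parameters of Ref.~\cite{Yu} ($^{162}$Dy, $a_{dd}=130a_0$, $\omega_z=2\pi\times250$~Hz) at $a_s=88a_0$, we have $\Lambda/k_B=18.8$~nK and $\hbar\omega_z/k_B=12.0$~nK. The peak density $\rho_{\rm pk}$ of the uniform state obeys $\mu_0\ge(g+2g_{dd})\rho_{\rm pk}$, so $g\rho_{\rm pk}/k_B>19$~nK is sufficient even for $\kappa=1$. For comparison, the peak densities tabulated in Ref.~\cite{Yu} correspond to $36$--$370$~nK.

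Stripes are softer still. For any stable stripe state modulated along $x$, Appendix~\ref{app:bands} gives
\begin{equation}
\Omega_{\rm st}\le-b\,\frac{G_1^{1/2}(k_BT)^{5/2}}{(\hbar^2\Lambda/m)^{3/4}}\,[1+o(1)],
\label{eq:stripe}
\end{equation}
with $b=B(\tfrac14,\tfrac32)\Gamma(\tfrac52)\zeta(\tfrac52)/8\pi^2\simeq0.079$, where $B$ is the beta function. This dominates the $T^3$ term of any crystal with nonzero sound speeds. On heating from $T=0$, the stripe region therefore expands into both the triangular and the honeycomb regions, by an amount at least of order $T^{5/2}$. No condition on $\mu_0$ is needed for this statement.

\subsection{Density-contrast bound}\label{sec:contrast}

We now turn to arbitrary temperature and allow any local $H_{\rm th}$, including that of Ref.~\cite{Yu}. Two measures of the modulation are the in-plane kinetic energy per area and the integrated squared density range,
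\begin{equation}
K_\perp=\frac{\hbar^2}{2m}\langle|\nabla_\perp\psi|^2\rangle,\quad
D=\int dz\,(\rho_{\max}-\rho_{\min})^2,
\end{equation}
where the extrema are taken over the plane at fixed $z$. Appendix~\ref{app:elastic} shows that the Young's modulus of every hexagonal solution satisfies
\begin{equation}
Y\le\min\Big\{\frac83K_\perp,\ \frac{4}{27}g_{dd}D\Big\}.
\label{eq:Y}
\end{equation}

A dislocation in an extended layer of size $R$ has energy $(Y\ell^2/8\pi)\ln(R/\ell)$ and entropy $2k_B\ln(R/\ell)$. Crystalline order is therefore destroyed by free dislocations unless $Y\ell^2\ge16\pi k_BT$ \cite{KT,NH,Young}. We take this criterion as given, with the TeGPE moduli as the bare elastic constants. Screening by bound dislocation pairs only lowers $Y$. Equation~\eqref{eq:Y} then yields the necessary conditions
\begin{equation}
K_\perp\ell^2\ge6\pi k_BT,\qquad
D\ge\frac{108\pi k_BT}{g_{dd}\ell^2}.
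\label{eq:min}
\end{equation}
Since the cell area is $\sqrt3\,\ell^2/2$, \emph{a hexagonal crystal needs an in-plane kinetic energy of at least $3\sqrt3\,\pi k_BT\simeq16\,k_BT$ per cell.} The second condition shows that its density range cannot fall below a value proportional to $\sqrt T/\ell$.

To estimate the size of this effect, take a weak modulation $\rho=\rho_0(z)[1+A\sum_{j=1}^3\cos(\bm G_j\cdot\bm r)]$. To leading order, $K_\perp\ell^2=\pi^2\hbar^2nA^2/m$, and the contrast $C=(\rho_{\max}-\rho_{\min})/(\rho_{\max}+\rho_{\min})$ equals $9|A|/4$. With $\lambda_T^2=2\pi\hbar^2/mk_BT$, Eq.~\eqref{eq:min} becomes
\begin{equation}
A^2\gtrsim\frac{12}{n\lambda_T^2},\qquad
C\gtrsim\frac{9\sqrt3}{2\sqrt{n\lambda_T^2}} .
\label{eq:C}
\end{equation}
For $^{162}$Dy at $n=3\times10^3\,\mu{\rm m}^{-2}$ and $T=100$~nK, this gives $C\gtrsim0.3$. The restriction is thus substantial at the temperatures studied in Ref.~\cite{Yu}. If the TeGPE contrast of a hexagonal branch decreases smoothly to zero, the final part of that branch is melted in an extended layer. Local modulation may persist there, but crystalline order does not.

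The same bound limits the thermal shift near the critical point. Suppose that the hexagonal branch has the Landau form $A^2\simeq\alpha[a_c(T)-a_s]$ at the critical density. It can then be ordered only for $a_s\lesssim a_c(T)-12/(\alpha n\lambda_T^2)$. The last term is linear in $T$ and outweighs a $T^2$ increase of $a_c$ at low temperature. Hexagonal order there retreats toward \emph{smaller} scattering lengths, in contrast to Eq.~\eqref{eq:shift}. Fluctuations of the Brazovskii type \cite{Brazovskii} may restrict it further.

\subsection{Superfluid-fraction bound}\label{sec:fs}

Leggett's bound \cite{Leggett}, used in Ref.~\cite{Yu}, requires the density profile. The preceding results give an upper bound that needs only $n$, $\ell$, and $T$. Let $f_s$ be the superfluid fraction defined by a phase twist of $\psi$ at fixed lattice. For a hexagonal solution with $\psi>0$ and finite $\Lambda_T$, Appendix~\ref{app:elastic} gives $n(1-f_s)\ge K_\perp/\Lambda_T$. A crystal that satisfies Eq.~\eqref{eq:min} therefore has
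\begin{equation}
f_s\le1-\frac{6\pi k_BT}{n\ell^2\Lambda_T}.
\label{eq:fs}
\end{equation}
This reduction is due to the lattice alone and does not include the normal density of the thermal cloud. The fit $H_{\rm th}\propto\rho^{-1/2}$ makes $\Lambda_T$ infinite through its unphysical low-density tail, so Eq.~\eqref{eq:fs} is informative only when $\rho H_{\rm th}'$ is bounded. Equation~\eqref{eq:min} has no such restriction.

\section{Conclusion}\label{sec:con}

We have derived bounds on the spectrum and the rigidity of periodic dipolar patterns of arbitrary shape and depth. They show that the softness of these patterns has two opposite thermal consequences. At low temperature it gives the crystal more entropy than the uniform superfluid, so that under condition~\eqref{eq:cond} the first-order boundary moves to larger scattering lengths as $T^3$. Stripes are favored over both. At any temperature, the same softness prevents a weakly modulated hexagonal crystal from remaining ordered.

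These predictions can be tested directly. Equation~\eqref{eq:speeds} relates measurable sound speeds to the scattering length and lattice constant. The first condition in Eq.~\eqref{eq:min} involves only the in-plane momentum distribution of the condensate, the lattice constant, and the temperature.

The band inequalities are exact within the extended Gross--Pitaevskii and Bogoliubov theories, in which the zero-point term remains local. The $T^3$ and $T^{5/2}$ laws are asymptotic. They require $k_BT$ to lie below the roton gap and the acoustic bandwidth, of order $1$~nK for dysprosium, and the shifts are small in this range. We have not shown that the boundary moves monotonically up to $100$~nK, and we do not determine the sign of the shift when condition~\eqref{eq:cond} fails. The contrast bound applies at all temperatures covered by the TeGPE, but it relies on the dislocation criterion and is only indicative for a trap containing a few cells. Monte Carlo calculations for an extended layer would show how the two regimes join.

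\appendix

\section{Derivation of the band bounds}\label{app:bands}

We set $\hbar=m=k_B=1$ in the appendices. Indices $a,b,c$ refer to the plane. Expand
\begin{equation}
\rho=\sum_{\bm G}\int\frac{dk_z}{2\pi}\,\tilde\rho(\bm G,k_z)\,e^{i\bm G\cdot\bm r+ik_zz},
\end{equation}
write $s=G^2+k_z^2$, and define the positive measure
\begin{equation}
\int d\nu\,(\cdots)=3g_{dd}\sum_{\bm G\ne0}\int\frac{dk_z}{2\pi}\,
\frac{k_z^2}{s^2}\,|\tilde\rho|^2\,(\cdots).
\end{equation}
Because $\rho$ is real and all integrands below are even in $k_z$, the replacement $\bm G\to-\bm G$ leaves these integrals unchanged.

Consider first the affine deformation $\rho_M(\bm r_\perp,z)=\rho(M\bm r_\perp,z)$, and set $\eta=MM^{\sf T}-1$. It preserves the planar average of every local function of $\rho$, and hence also $n$. Only the in-plane kinetic energy and the $\bm G\neq0$ dipolar terms change. With $N_{ab}=\langle\partial_a\psi\,\partial_b\psi\rangle$ and $\eta_G=\eta_{ab}G_aG_b$,
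\begin{equation}
\mathcal F[\rho_M]-\mathcal F[\rho]=\frac12\eta_{ab}N_{ab}
+\frac12\int d\nu\Big(\frac{s^2}{s+\eta_G}-s\Big).
\end{equation}
The term linear in $\eta$ vanishes for a pattern, so that
\begin{gather}
N_{ab}=\int d\nu\,G_aG_b,\label{eq:virial}\\
\mathcal F[\rho_M]-\mathcal F[\rho]=\frac12\int d\nu\,\frac{\eta_G^2}{s+\eta_G}.\label{eq:strain}
\end{gather}
Both relations hold for any local $f$.

Next let $u=\bm\xi\cdot\nabla_\perp\psi$, where $\bm\xi$ is a constant complex vector. Differentiating $L_-\psi=0$ gives $L_+u=0$. We use the Bloch wave $\phi=e^{i\bm q\cdot\bm r}u$ as a trial state. By Eq.~\eqref{eq:virial},
\begin{equation}
\langle|\phi|^2\rangle=\bm\xi^\dagger N\bm\xi=\int d\nu\,|\bm\xi\cdot\bm G|^2 .
\end{equation}
The phase factor adds $q^2\langle|\phi|^2\rangle/2$ to the kinetic term. There is no cross term, because $\langle\psi\,\partial_a\partial_b\partial_c\psi\rangle=0$. The local terms are unaffected. In the dipolar kernel, which acts on $\psi u=\bm\xi\cdot\nabla_\perp\rho/2$, the phase factor replaces $s$ by $s+y$, where
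\begin{equation}
y=|\bm G+\bm q|^2-G^2=2\bm G\cdot\bm q+q^2 .
\end{equation}
Subtracting $\langle u^*L_+u\rangle=0$, we obtain
\begin{equation}
\langle\phi^*L_+\phi\rangle=\frac12\int d\nu\,|\bm\xi\cdot\bm G|^2
\Big(q^2-s+\frac{s^2}{s+y}\Big).
\end{equation}
The first term $q^2$ may be replaced by $y$, since their difference is odd in $\bm G$. This gives the exact expression
\begin{equation}
\langle\phi^*L_+\phi\rangle=\frac12\int d\nu\,|\bm\xi\cdot\bm G|^2\,\frac{y^2}{s+y}
\equiv\bm\xi^\dagger P(\bm q)\bm\xi .
\label{eq:Lplus}
\end{equation}

The relation $L_+u=0$ also controls $L_-$:
\begin{align}
\langle u^*L_-u\rangle&=2\langle\rho(\delta-f'')|u|^2\rangle
-\frac12\int d\nu\,s\,|\bm\xi\cdot\bm G|^2\nonumber\\
&\le\big(2\Lambda_T-G_1^2/2\big)\langle|u|^2\rangle .
\label{eq:Lminus}
\end{align}
Here we used Eq.~\eqref{eq:LT} and $s\ge G_1^2$. Now take $H_{\rm th}=0$ and $0<q\le G_1/2$. Then $\langle\phi^*L_-\phi\rangle\le2\Lambda_q\langle|\phi|^2\rangle$, with
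\begin{equation}
\Lambda_q=\Lambda-(G_1^2-q^2)/4\le\Lambda .
\end{equation}

The positive function $\psi$ is the ground state of $L_-$, so $L_-$ is strictly positive at Bloch vector $\bm q\ne0$. The Cauchy--Schwarz inequality gives
\begin{equation}
\langle\phi^*L_-^{-1}\phi\rangle\ge
\frac{\langle|\phi|^2\rangle^2}{\langle\phi^*L_-\phi\rangle}
\ge\frac{\bm\xi^\dagger N\bm\xi}{2\Lambda_q}.
\end{equation}
The squared frequencies are the min--max values of the quotient $\langle\phi^*L_+\phi\rangle/\langle\phi^*L_-^{-1}\phi\rangle$. For a crystal, $N$ is positive definite and the trial states span two dimensions. Therefore
\begin{equation}
\omega_j^2(\bm q)\le2\Lambda_q\,p_j(\bm q),\qquad j=1,2,
\label{eq:minmax}
\end{equation}
where $p_1\le p_2$ are the eigenvalues of $N^{-1}P(\bm q)$.

To bound $P$, we use $s+y\ge|\bm G+\bm q|^2$. The angular average of $|\bm G+\bm q|^{-2}$ is $(G^2-q^2)^{-1}$ for $q<G$, and thus
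\begin{equation}
\overline{\Big(\frac{y^2}{|\bm G+\bm q|^2}\Big)}
=q^2\Big(1+\frac{G^2}{G^2-q^2}\Big).
\end{equation}
The right-hand side is largest at $G=G_1$. It follows that $\overline P\le(\omega_\Lambda^2/2\Lambda)N$. Summing Eq.~\eqref{eq:minmax} over $j$ and averaging proves Eq.~\eqref{eq:band}.

For small $q$, $y^2/|\bm G+\bm q|^2=4(\hat{\bm G}\cdot\bm q)^2+O(q^3/G_1)$, uniformly in $\bm G$. Sixfold symmetry allows the replacements
\begin{align}
\hat G_a\hat G_b&\to\tfrac12\delta_{ab},\nonumber\\
\hat G_a\hat G_b\hat G_c\hat G_d&\to
\tfrac18(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})
\label{eq:iso}
\end{align}
in integrals whose remaining factors depend only on $G$ and $k_z$. Hence $N^{-1}P$ is bounded by the matrix $\tfrac12q^2\delta_{ab}+q_aq_b$, up to $O(q^3)$. Its eigenvalues are $q^2/2$ and $3q^2/2$, which proves Eq.~\eqref{eq:speeds}.

For stripes, the single trial state $\bm\xi=\hat{\bm x}$ is sufficient. Using $|\bm G+\bm q|\ge G(1-q/G_1)$ in Eq.~\eqref{eq:Lplus} and dropping the term odd in $\bm G$, we find
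\begin{equation}
\omega_1^2\le\Lambda\,\frac{4q_x^2+q^4/G_1^2}{(1-q/G_1)^2}.
\end{equation}
At low frequency the right-hand side reduces to $\Lambda(4q_x^2+q_y^4/G_1^2)$. The number of modes per area below $\omega$ therefore obeys
\begin{equation}
\mathcal N(\omega)\ge\frac{B(\frac14,\frac32)}{8\pi^2}\,
\frac{G_1^{1/2}\omega^{3/2}}{\Lambda^{3/4}}\,[1+o(1)],
\end{equation}
where we used $4\int_0^1\sqrt{1-t^4}\,dt=B(\frac14,\frac32)$. Inserting this into $\Omega=-\int_0^\infty d\omega\,\mathcal N(\omega)/(e^{\omega/T}-1)$ gives Eq.~\eqref{eq:stripe}.

\section{Sound speed of the uniform state}\label{app:uniform}

For a density that depends only on $z$, the interaction is local. The zero-temperature profile solves
\begin{equation}
-\tfrac12\psi''+(V+H-\mu_0)\psi=0,
\label{eq:1D}
\end{equation}
with $H(\rho)=(g+2g_{dd})\rho+\gamma\rho^{3/2}$. At the peak $\psi''\le0$, so $\mu_0\ge H(\rho_{\rm pk})$, as used in the main text.

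We first bound the density from below by a comparison argument. Fix $z_0$ and let $h=e^{-\omega_z(z-z_0)^2}$. Since $\psi$ decays as $e^{-\omega_zz^2/2}$ times a power of $|z|$, the ratio $\psi/h$ has a minimum at some point $z_1$. There $\psi''/\psi\ge h''/h$, and Eq.~\eqref{eq:1D} gives
\begin{align}
H(\rho(z_1))&\ge\mu_0-\omega_z-\tfrac12\omega_z^2z_1^2+2\omega_z^2(z_1-z_0)^2\nonumber\\
&\ge\mu_0-\omega_z-\tfrac43V(z_0).
\end{align}
The second line follows by minimizing over $z_1$. Moreover, $\psi(z_0)\ge\psi(z_1)/h(z_1)\ge\psi(z_1)$, and $H$ is increasing. Since $z_0$ was arbitrary,
\begin{equation}
3H+4V\ge3(\mu_0-\omega_z)\quad\text{for all }z .
\label{eq:point}
\end{equation}

On functions of $z$ alone, $L_+=L_-+2\rho H'$. Direct differentiation of Eq.~\eqref{eq:1D} gives
\begin{align}
L_+\big(\tfrac12\psi-z\psi'\big)&=(\rho H'+2H+4V-2\mu_0)\psi\nonumber\\
&\ge(\mu_0-3\omega_z)\psi,
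\label{eq:super}
\end{align}
where we used $\rho H'\ge H$ and Eq.~\eqref{eq:point}. Here $L_+$ is a strictly positive Schr\"odinger operator, so its Green's function is positive. Hence $w=\partial\psi/\partial\mu_0=L_+^{-1}\psi>0$. We multiply Eq.~\eqref{eq:super} by $w$ and integrate. The left side becomes $\langle\psi(\tfrac12\psi-z\psi')\rangle=n$, while $\langle w\psi\rangle=\tfrac12\,dn/d\mu_0$. This proves Eq.~\eqref{eq:c0}.

\section{Elastic moduli and superfluid fraction}\label{app:elastic}

Under a small symmetric strain $\epsilon_{ab}$ at fixed $n$, the elastic free energy of a hexagonal crystal is
\begin{equation}
\tfrac12M_b({\rm tr}\,\epsilon)^2+M_s\big[{\rm tr}\,\epsilon^2-\tfrac12({\rm tr}\,\epsilon)^2\big],
\end{equation}
where $M_b$ and $M_s$ are the bulk and shear moduli. The affine deformation is a trial state for the strained crystal, so Eq.~\eqref{eq:strain} is an upper bound on this energy. Setting $\eta=-2\epsilon+O(\epsilon^2)$ and using Eq.~\eqref{eq:iso}, the bound becomes
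\begin{equation}
\tfrac12\mathcal M\big[({\rm tr}\,\epsilon)^2+2\,{\rm tr}\,\epsilon^2\big],\qquad
\mathcal M=\frac12\int d\nu\,\frac{G^4}{s}.
\end{equation}
Thus $M_b\le2\mathcal M$ and $M_s\le\mathcal M$. Allowing the density to adjust around a dislocation can only reduce $M_b$. The Young's modulus $Y=4M_bM_s/(M_b+M_s)$ increases with both moduli, so $Y\le8\mathcal M/3$.

There are two useful bounds on $\mathcal M$. First, $G^2\le s$ and Eq.~\eqref{eq:virial} give $\mathcal M\le\tfrac12N_{aa}=K_\perp$. Second, $k_z^2G^4/s^3\le4/27$, so
\begin{equation}
\mathcal M\le\frac29g_{dd}\sum_{\bm G\ne0}\int\frac{dk_z}{2\pi}|\tilde\rho|^2
\le\frac{g_{dd}D}{18}.
\end{equation}
In the last step, Parseval's identity turns the sum into the $z$ integral of the in-plane variance of $\rho$, which is at most $(\rho_{\max}-\rho_{\min})^2/4$. This proves Eq.~\eqref{eq:Y}.

Finally, the superfluid fraction obeys the variational principle \cite{Leggett,Saslow}
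\begin{equation}
nf_s=\min_\chi\big\langle\rho\,|\hat{\bm x}+\nabla\chi|^2\big\rangle,
\end{equation}
where $\chi$ is periodic in the plane. Choose $\chi=tu/\psi$ with $u=\partial_x\psi$. Integration by parts gives $\langle\rho\,\partial_x\chi\rangle=-2t\langle u^2\rangle$ and $\langle\rho|\nabla\chi|^2\rangle=2t^2\langle uL_-u\rangle$. By Eq.~\eqref{eq:Lminus},
\begin{equation}
nf_s\le n-4t\langle u^2\rangle+4t^2\Lambda_T\langle u^2\rangle .
\end{equation}
Sixfold symmetry implies $\langle u^2\rangle=K_\perp$. The choice $t=1/(2\Lambda_T)$ then gives $n(1-f_s)\ge K_\perp/\Lambda_T$, from which Eq.~\eqref{eq:fs} follows.

\end{document}
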